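\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\CCC}{\mathscr{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\wcol}{\mathrm{wcol}}
\newcommand{\WReach}{\mathrm{WReach}}
\newcommand{\dist}{\mathrm{dist}}

\title{A Short Proof That Powers of Sparse Graphs\\ Admit Low Rank-Width Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kwon, Pilipczuk and Siebertz proved that the $r$th powers of the graphs in a class of bounded expansion admit low rank-width colorings. We give a one-page proof whose only external ingredient is that such a class has bounded weak coloring numbers. The proof also gives a stronger conclusion: any $i\le p$ color classes induce a graph of rank-width at most $i$, whatever the class and the exponent $r$. This bound is optimal up to a constant factor.
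\end{abstract}

\section{Introduction and main results}

One way to understand a graph is to color its vertices so that every small set of colors induces a simple subgraph. For sparse graphs, a natural measure of simplicity is tree-depth. Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO} showed that a class has bounded expansion exactly when, for each $p$, its graphs can be colored with boundedly many colors so that any $i\le p$ colors induce a graph of tree-depth at most $i$.

Taking powers destroys this property, since already the square of a star is complete. Rank-width~\cite{OS}, unlike tree-depth, can be small on dense graphs, and Kwon, Pilipczuk and Siebertz~\cite{KPS} proposed to use it instead.

\paragraph{Low rank-width colorings.}
We work with the following form of their definition.

\begin{definition}
A class \emph{admits low rank-width colorings} if there are $N,Q\colon\N\to\N$ with this property. For every $p$, each graph of the class has a vertex coloring with at most $N(p)$ colors in which, for all $i\le p$, every vertex set receiving at most $i$ colors induces a graph of rank-width at most $Q(i)$.
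\end{definition}

The main theorem of~\cite{KPS} says that $\{G^r\colon G\in\CCC\}$ admits such colorings whenever $\CCC$ has bounded expansion and $r\ge2$ is fixed.

\paragraph{Related work.}
The proof in~\cite{KPS} starts from a low tree-depth coloring. It uses weak coloring numbers to refine this coloring, by induction on $r$, until sets with few colors can be closed under short paths. It then applies the theorem of Gurski and Wanke~\cite{GW} on powers of graphs of bounded tree-width. The resulting width bound for $p$ colors is $2(r+1)^{dp+1}-2$, where $d$ depends on $\CCC$ and $r$.

The theorem also follows from later results on first-order interpretations. Gajarsk\'y et al.~\cite{Gaj} obtain these by quantifier elimination, and Dreier et al.~\cite{Dreier} by a local Feferman--Vaught theorem. For $p=1$ there is a short direct argument of Ne\v{s}et\v{r}il, Ossona de Mendez, Pilipczuk and Zhu~\cite{NOPZ}, who partition $G^r$ into boundedly many disjoint unions of cliques.

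\paragraph{Our contribution.}
In Section~\ref{sec:powers} we prove the theorem directly, with $Q(i)=i$. The argument uses no tree-depth, tree-width or logic, and no induction on $r$. It rests on one observation (Lemma~\ref{lem:edge}). Under a suitable coloring, every connected subgraph of $G^r$ with at most $p$ colors and at least one edge has an edge whose two colors are completely joined, in $G^r$, on the vertices of that subgraph. Deleting the edges between completely joined colors therefore disconnects the graph, and repeating this step produces a rank-decomposition.

Several ingredients come from elsewhere. The coloring (Lemma~\ref{lem:color}) is the one that van den Heuvel, Kierstead and Quiroz~\cite[Section~2.2]{HKQ} constructed for exact distance graphs. Li and Yang~\cite[Section~3]{LY} recently used essentially the same coloring to obtain centered colorings of $G$ itself. They count the distances from the least vertex of a connected subgraph, and the same count appears in Lemma~\ref{lem:edge}. Deleting the edges between completely joined parts is the \emph{subflip} operation of M\"ahlmann and Siebertz~\cite{MS}, and the recursive splitting is that of the $m$-partite cographs of Ganian et al.~\cite{Ganian}. To our knowledge, Lemma~\ref{lem:edge}, the proof built on it, and the bound $Q(i)=i$ are new.

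Section~\ref{sec:further} is not needed for the main theorem. There we recover the strengthening to shrub-depth noted in~\cite{KPS}, and show that $Q$ must grow at least linearly.

\section{Preliminaries}

Graphs are finite and simple, and colorings need not be proper. The power $G^r$ has vertex set $V(G)$, and distinct vertices $u,v$ are adjacent in it when $\dist_G(u,v)\le r$.

A \emph{rank-decomposition} of a graph $F$ is a tree whose leaves are the vertices of $F$ and whose other nodes have degree $3$. Removing an edge of the tree divides the leaves into two sets $Y$ and $V(F)\setminus Y$. The \emph{width} of that edge is the rank over $GF(2)$ of the $Y\times(V(F)\setminus Y)$ submatrix of the adjacency matrix of $F$. The \emph{rank-width} of $F$ is the least $w$ such that some rank-decomposition has all edges of width at most $w$. It is $0$ if $|V(F)|\le1$.

Suppose that $V(G)$ is linearly ordered. Write $G_{\ge z}$ for the subgraph induced by the vertices $v\ge z$, and put
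\[
d_z(v)=\dist_{G_{\ge z}}(z,v),\qquad \WReach_s[v]=\{z\colon d_z(v)\le s\},
\]
with $d_z(v)=\infty$ when $v<z$. The \emph{weak $s$-coloring number} $\wcol_s(G)$, due to Kierstead and Yang~\cite{KY}, is the minimum of $\max_v|\WReach_s[v]|$ over all orders. The following standard characterization is all that we use about bounded expansion, and it may be taken as the definition.

\begin{theorem}[Zhu~\cite{Zhu}]\label{thm:zhu}
A class $\CCC$ has bounded expansion if and only if $\sup_{G\in\CCC}\wcol_s(G)$ is finite for every $s\in\N$.
\end{theorem}

\section{Powers of sparse graphs}\label{sec:powers}

We prove the theorem of~\cite{KPS} in the following quantitative form.

\begin{theorem}\label{thm:main}
Let $G$ be a graph, let $p,r\ge1$ be integers, and put $R=(p+1)r$. Then $V(G)$ can be colored with at most $(R+2)^{\wcol_{2R}(G)}$ colors so that $G^r[X]$ has rank-width at most $i$ whenever $X$ receives at most $i\le p$ colors.

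In particular, by Theorem~\ref{thm:zhu}, if $\CCC$ has bounded expansion then $\{G^r\colon G\in\CCC\}$ admits low rank-width colorings with $Q(i)=i$.
\end{theorem}

We need only one property of the coloring: near any vertex $z$, the color of a vertex determines its value of $d_z$.

\begin{definition}
A coloring $\lambda$ of an ordered graph is \emph{$R$-layered} if, for all vertices $z,u,v$,
\[
d_z(u)\le R,\quad d_z(v)\le R,\quad \lambda(u)=\lambda(v)\qquad\Longrightarrow\qquad d_z(u)=d_z(v).
\]
\end{definition}

\begin{lemma}[after~\cite{HKQ}]\label{lem:color}
Every graph $G$ has an order and an $R$-layered coloring with at most $(R+2)^k$ colors, where $k=\wcol_{2R}(G)$.
\end{lemma}

\begin{proof}
Take an order witnessing $\wcol_{2R}(G)=k$. Going through the vertices in increasing order, give each $z$ a label $c(z)\in\{1,\dots,k\}$ not used on $\WReach_{2R}[z]\setminus\{z\}$. If $y<z$ both lie in $\WReach_R[v]$, then $d_y(z)\le d_y(v)+d_z(v)\le2R$, so $c(y)\ne c(z)$. We can therefore define a vector $\lambda(v)\in\{0,\dots,R,\infty\}^k$ by writing $d_z(v)$ in coordinate $c(z)$ for each $z\in\WReach_R[v]$, and $\infty$ in the remaining coordinates. Whenever $d_z(v)\le R$, this number is coordinate $c(z)$ of $\lambda(v)$. Hence $\lambda$ is $R$-layered.
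\end{proof}

From now on let $R=(p+1)r$, and fix the order and the coloring $\lambda$ given by Lemma~\ref{lem:color}.

\begin{definition}
An unordered pair of colors $\alpha,\beta$, possibly equal, is \emph{full} in a set $Y\subseteq V(G)$ if $\dist_G(u,v)\le r$ for all $u,v\in Y$ with $\lambda(u)=\alpha$ and $\lambda(v)=\beta$. The \emph{color pair} of an edge $uv$ is the pair $\lambda(u),\lambda(v)$.
\end{definition}

\begin{lemma}\label{lem:edge}
Let $H$ be a connected subgraph of $G^r$, not necessarily induced, that has at least one edge and receives at most $p$ colors. Then the color pair of some edge of $H$ is full in $V(H)$.
\end{lemma}

\begin{proof}
For every edge of $H$, choose a path of length at most $r$ in $G$ between its ends. Let $z$ be the least vertex occurring on these paths, say on the path chosen for the edge $ab$. All the paths lie in $G_{\ge z}$. Therefore $d_z(a)+d_z(b)\le r$, and $d_z$ changes by at most $r$ along each edge of $H$.

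Let $t_1<\dots<t_m$ be the values of $d_z$ on $V(H)$. We have $t_1\le r$, and $t_{j+1}\le t_j+r$ because $H$ is connected. So $t_j\le jr$ for all $j$. If $m>p$, then $t_1,\dots,t_{p+1}$ are at most $R$, and vertices attaining these values have $p+1$ different colors, a contradiction. Thus $m\le p$, and $d_z\le R$ on all of $V(H)$.

Now let $u,v\in V(H)$ have the colors of $a$ and $b$, respectively. Since $\lambda$ is $R$-layered,
\[
\dist_G(u,v)\le d_z(u)+d_z(v)=d_z(a)+d_z(b)\le r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ receive at most $i\le p$ colors. We may assume that $|X|\ge2$. For $Y\subseteq X$ with $|Y|\ge2$, let $H_Y$ be the graph obtained from $G^r[Y]$ by deleting every edge whose color pair is full in $Y$. By Lemma~\ref{lem:edge}, $H_Y$ is disconnected. Split $Y$ into two nonempty parts with no edge of $H_Y$ between them. Two vertices in different parts are adjacent in $G^r$ if and only if their pair of colors is full in $Y$. So adjacency across the split depends only on colors.

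Split $X$ in this way, then split each part, and continue down to single vertices. This gives a rooted binary tree whose nodes are subsets of $X$. Suppressing its root yields a rank-decomposition of $G^r[X]$, each of whose cuts has the form $(Y,X\setminus Y)$ for a node $Y$. Every $v\in X\setminus Y$ was separated from the whole of $Y$ by one of the splits, so adjacency between $u\in Y$ and $v$ depends only on $\lambda(u)$ and $v$. The $Y\times(X\setminus Y)$ adjacency matrix thus has at most $i$ distinct rows, and its rank is at most $i$.
\end{proof}

\section{Shrub-depth and a lower bound}\label{sec:further}

A \emph{connection model} of a colored graph is a rooted tree whose leaves are the vertices and whose inner nodes each carry a set of color pairs. It is required that two distinct vertices be adjacent exactly when their pair of colors belongs to the set at their lowest common ancestor. A class has \emph{bounded shrub-depth} if its graphs have connection models of bounded depth using boundedly many colors~\cite{Ganian,Gaj}. To obtain such models, we split into all components at once.

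\begin{proposition}
In the coloring of Theorem~\ref{thm:main}, if a nonempty set $X$ receives $i\le p$ colors, then $G^r[X]$ has a connection model of depth at most $\binom{i+1}{2}+1$ using these colors.
\end{proposition}

\begin{proof}
Take $X$ as the root. The children of a node $Y$ with $|Y|\ge2$ are the vertex sets of the components of $H_Y$, and $Y$ carries the pairs of the $i$ colors that are full in $Y$. As in the proof above, this is a connection model.

Let $Y'$ be a child of $Y$ with $|Y'|\ge2$. Every pair that is full in $Y$ is full in $Y'$. By Lemma~\ref{lem:edge}, some edge of $H_Y[Y']$ has a color pair that is full in $Y'$. That pair is not full in $Y$, since the edge was not deleted. So the number of full pairs increases strictly along the inner nodes of any root-to-leaf path, and there are only $\binom{i+1}{2}$ pairs.
\end{proof}

The bound $Q(i)=i$ cannot be improved by more than a constant factor, even on graphs of maximum degree $3$, which form a class of bounded expansion.

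\begin{proposition}
There is $\delta>0$ such that, for every $r\ge1$, any function $Q$ witnessing low rank-width colorings of the $r$th powers of graphs of maximum degree $3$ satisfies $Q(i)\ge\delta i$ for all large even $i$.
\end{proposition}

\begin{proof}
By Bollob\'as~\cite{Bol}, there is $\varepsilon>0$ such that for every large even $i$ some cubic graph $F$ on $i$ vertices has at least $\varepsilon|S|$ edges leaving each set $S$ with $|S|\le i/2$. Every rank-decomposition of $F$ has an edge with at least $i/3$ leaves on each side. The matrix of this cut has at least $\varepsilon i/3$ ones, and at most three in any row or column. It therefore has at least $\varepsilon i/9$ nonzero columns. A set of rows forming a basis of the row space has a one in each of these columns, so the rank is at least $\varepsilon i/27$.

Let $G$ be obtained from $F$ by replacing each edge with a path of length $r$. Then $G^r[V(F)]=F$, and $V(F)$ receives at most $i$ colors in any coloring. Hence $Q(i)\ge\varepsilon i/27$.
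\end{proof}

\section{Conclusions}

For powers of classes of bounded expansion, the dependence on the class and on $r$ can be confined to the number of colors. Moreover, the graphs $H_Y$ are defined from $G^r$ and the colors alone. Once the coloring is known, the rank-decompositions can thus be found in polynomial time without access to $G$. Our construction of the coloring itself still needs $G$.

We claim no improvement in the number of colors. Our bound is exponential in $\wcol_{2(p+1)r}(G)$, so it does not recover the $O(n^\varepsilon)$ bounds that Dreier et al.~\cite{Dreier} obtained for low shrub-depth covers in the nowhere dense setting. It would be interesting to know whether $Q(i)=i$ can be achieved with $O(n^\varepsilon)$ colors for powers of nowhere dense classes.

\begin{thebibliography}{99}

\bibitem{Bol}
B.~Bollob\'as.
The isoperimetric number of random regular graphs.
\emph{European J. Combin.}, 9(3):241--244, 1988.

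\bibitem{Dreier}
J.~Dreier, J.~Gajarsk\'y, S.~Kiefer, M.~Pilipczuk, and S.~Toru\'nczyk.
Treelike decompositions for transductions of sparse graphs.
In \emph{LICS 2022}. arXiv:2201.11082.

\bibitem{Gaj}
J.~Gajarsk\'y, S.~Kreutzer, J.~Ne\v{s}et\v{r}il, P.~Ossona de Mendez, M.~Pilipczuk, S.~Siebertz, and S.~Toru\'nczyk.
First-order interpretations of bounded expansion classes.
\emph{ACM Trans. Comput. Log.}, 21(4), 2020. arXiv:1810.02389.

\bibitem{Ganian}
R.~Ganian, P.~Hlin\v{e}n\'y, J.~Ne\v{s}et\v{r}il, J.~Obdr\v{z}\'alek, P.~Ossona de Mendez, and R.~Ramadurai.
When trees grow low: shrubs and fast $\mathrm{MSO}_1$.
In \emph{MFCS 2012}, LNCS 7464, pages 419--430, 2012.

\bibitem{GW}
F.~Gurski and E.~Wanke.
The NLC-width and clique-width for powers of graphs of bounded tree-width.
\emph{Discrete Appl. Math.}, 157(4):583--595, 2009.

\bibitem{HKQ}
J.~van den Heuvel, H.~A. Kierstead, and D.~A. Quiroz.
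Chromatic numbers of exact distance graphs.
\emph{J. Combin. Theory Ser. B}, 134:143--163, 2019. arXiv:1612.02160.

\bibitem{KY}
H.~A. Kierstead and D.~Yang.
Orderings on graphs and game coloring number.
\emph{Order}, 20(3):255--264, 2003.

\bibitem{KPS}
O.~Kwon, M.~Pilipczuk, and S.~Siebertz.
On low rank-width colorings.
\emph{European J. Combin.}, 83:103002, 2020. arXiv:1703.03304.

\bibitem{LY}
W.~Li and D.~Yang.
Low treebandwidth colorings, $p$-centred colorings and generalized coloring numbers.
arXiv:2611.33701, 2026.

\bibitem{MS}
N.~M\"ahlmann and S.~Siebertz.
Existential positive transductions of sparse graphs.
arXiv:2601.15890, 2026.

\bibitem{NO}
J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez.
Grad and classes with bounded expansion I. Decompositions.
\emph{European J. Combin.}, 29(3):760--776, 2008.

\bibitem{NOPZ}
J.~Ne\v{s}et\v{r}il, P.~Ossona de Mendez, M.~Pilipczuk, and X.~Zhu.
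Clustering powers of sparse graphs.
\emph{Electron. J. Combin.}, 27(4):P4.17, 2020. arXiv:2003.03605.

\bibitem{OS}
S.~Oum and P.~Seymour.
Approximating clique-width and branch-width.
\emph{J. Combin. Theory Ser. B}, 96(4):514--528, 2006.

\bibitem{Zhu}
X.~Zhu.
Colouring graphs with bounded generalized colouring number.
\emph{Discrete Math.}, 309(18):5562--5568, 2009.

\end{thebibliography}

\end{document}
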